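\documentclass{amsart}
\usepackage{amssymb,amsmath}

\let\sma\wedge
\newcommand{\htp}{\simeq}
\newcommand{\bsma}{\stackrel{B}{\sma}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Comparing the B\"okstedt smash product and the norm by a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the B\"okstedt smash powers of a
cofibrant orthogonal spectrum are naturally equivalent to its
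Hill-Hopkins-Ravenel norms.  For a finite cell spectrum, a single
nonequivariant homotopy supplies an equivariant homotopy inverse to
the comparison map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $k$-fold smash power of a spectrum can be made into a genuine
$C_k$-spectrum in two ways.  The older one, due to
B\"okstedt~\cite{Bokstedt}, is a homotopy colimit of loop spaces, and
it underlies the original construction of topological cyclic
homology~\cite{BHM}.  The newer one is the norm $N_e^{C_k}$ of Hill,
Hopkins, and Ravenel~\cite{HHR}, which lets $C_k$ permute the factors
of a smash product of orthogonal spectra.

Angeltveit, Blumberg, Gerhardt, Hill, and Lawson~\cite{ABGHL} proved
that the two agree.  Their argument uses a homotopy colimit
presentation of the norm, an equivariant telescope lemma together with
connectivity estimates from the equivariant Freudenthal theorem, and a
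study of diagonal maps one subgroup at a time.  A second proof is due
to Dotto, Malkiewich, Patchkoria, Sagave, and Woo~\cite{DMPSW},
building on work of Dotto, Moi, Patchkoria, and Reeh~\cite{DMPR}.  It
first proves a nonequivariant comparison, using the theorem that
shifts of flat spectra are flat, and then reduces to that case by
identifying geometric fixed points.  (That paper also treats flat
spectra and cyclotomic structures, which we do not consider.)

The proof given here needs no connectivity estimate, telescope lemma,
or geometric fixed points.  Nor does it assume the nonequivariant
comparison, or even that the norm preserves stable equivalences.  The
only homotopical property of the norm that we use is that it carries
homotopies to equivariant homotopies.

Let $\I$ be the category of the sets $\{1,\ldots,n\}$, $n\geq 0$, and
injections.  For an object $a=(a_1,\ldots,a_k)$ of $\I^k$, put
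$\bR^a=\bR^{a_1}\oplus\dots\oplus\bR^{a_k}$, and write $S^a$,
$\Omega^a$, and $\sh^a$ for the associated sphere, loop functor, and
shift.  For an orthogonal spectrum $X$, put
$X[a]=X_{a_1}\sma\dots\sma X_{a_k}$.

\begin{definition}
The B\"okstedt smash power of the symmetric spectrum $\tilde X$
underlying $X$ is the orthogonal spectrum
\[
\tilde X^{\bsma k}=\hocolim_{a\in\I^k}\Omega^a\Sigma^\infty X[a],
\qquad
(\tilde X^{\bsma k})_W=\hocolim_{a\in\I^k}\Omega^a(X[a]\sma S^W).
\]
A subgroup $G\subset\Sigma_k$ acts by permuting the factors of $\I^k$,
of $S^a$, and of $X[a]$.
\end{definition}

We prove the following, whose last sentence is the main theorem
of~\cite{ABGHL}.

\begin{theorem}\label{Main}
Let $G\subset\Sigma_k$.  There are maps of orthogonal $G$-spectra
\begin{equation}\label{eq:main}
\tilde X^{\bsma k}\xrightarrow{\ \alpha\ }
\hocolim_{a\in\I^k}\Omega^a\sh^a(X^{\sma k})
\xleftarrow{\ \beta\ }X^{\sma k},
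\end{equation}
natural in the orthogonal spectrum $X$, which are genuine stable
equivalences when $X$ is cofibrant.  In particular, for cofibrant $X$
a natural zig-zag induces an isomorphism
$\tilde X^{\bsma k}\cong N_e^{C_k}X$ in the homotopy category of
orthogonal $C_k$-spectra indexed on a complete universe.
\end{theorem}

The argument has three steps:
\begin{enumerate}
\item $\beta$ is a stable equivalence for every $X$, for formal
reasons (Section~\ref{sec:maps});
\item if $X$ has finitely many cells, then for some $n$ the map
$X\sma S^n\to\sh^nX$ factors up to homotopy through
$\Sigma^\infty X_n$ (Section~\ref{sec:lift});
\item the $k$th smash power of this factorization gives a $G$-homotopy
inverse to $\alpha$, and the general case follows by compactness
(Sections~\ref{sec:inverse} and~\ref{sec:general}).
\end{enumerate}

For $k=1$, the zig-zag~\eqref{eq:main} is essentially the one used by
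Shipley~\cite[\S3]{Shipley}.  For general $k$ it is a variant of the
zig-zag of~\cite{DMPR,DMPSW}, in which the factors are shifted before
they are smashed.  The translation homotopy of
Lemma~\ref{lem:translate} is familiar from the proof of B\"okstedt's
approximation lemma (see~\cite{DGM}), and the device of inverting a
map up to a shift appears in Schwede's treatment of the box product of
orthogonal spaces~\cite[1.3.2]{Schwede}.  Our contribution is the
combination of steps (2) and (3).

\section{Background on orthogonal $G$-spectra and homotopy colimits}

We collect the standard facts that we use.  Spaces are based and
compactly generated weak Hausdorff, and we reorder smash factors and
direct summands without comment.

\subsection{Orthogonal $G$-spectra}

An orthogonal $G$-spectrum is an orthogonal spectrum $Z$ with an
action of $G$.  When $W$ is a representation, $G$ acts on $Z_W$
diagonally, through $Z$ and through $W$.  This is the point-set change
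of universe of~\cite[\S V.1]{MM}, so that $N_e^{C_k}X$ is by
definition $X^{\sma k}$ with the cyclic action.  The groups $\pi_*^H$
are formed using a complete universe, and a stable equivalence is a
map inducing isomorphisms on $\pi_*^H$ for all $H\subset G$.

The shift is defined by $(\sh^VZ)_W=Z_{V\oplus W}$.  The structure
maps of $Z$ give
\[
\lambda^V\colon Z\sma S^V\longrightarrow\sh^VZ .
\]
The following hold without any cofibrancy hypotheses.
\begin{enumerate}
\item[(A)] The map $\lambda^V$ and its adjoint $Z\to\Omega^V\sh^VZ$
are stable equivalences, for every representation
$V$~\cite[3.1.25]{Schwede}.
\item[(B)] The functors $\pi_*^H$ take $h$-cofibrations to long exact
sequences, wedges to sums, and unions of sequences of $h$-cofibrations
to colimits.  There are natural suspension isomorphisms, and natural
Wirthm\"uller isomorphisms $\pi_*^H(H_+\sma_LZ)\cong\pi_*^LZ$ for
$L\subset H$ and $L$-spectra $Z$~\cite[\S\S3.1--3.2]{Schwede}.
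\end{enumerate}

The smash power comes with universal maps
\[
m\colon X_{V_1}\sma\dots\sma X_{V_k}\longrightarrow
(X^{\sma k})_{V_1\oplus\dots\oplus V_k}.
\]
They are natural in $X$, and they commute with permutations of the
factors and with the isometries and structure maps in each variable.
There are $G$-isomorphisms
$(X\sma A)^{\sma k}\cong X^{\sma k}\sma A^{\sma k}$ and
$(\Sigma^\infty A)^{\sma k}\cong\Sigma^\infty A^{\sma k}$ for a space
$A$.  Taking $A=[0,1]_+$ and using the diagonal of $[0,1]^k$, we see
that a homotopy $u_t$ yields a $G$-homotopy $u_t^{\sma k}$.

Let $F_d$ be left adjoint to $X\mapsto X_d$.  A cell spectrum is built
from a point by attaching cells $F_dD^q_+$ along $F_dS^{q-1}_+$, and
the cofibrant orthogonal spectra are the retracts of cell
spectra~\cite{MMSS}.

\subsection{Homotopy colimits}

A \emph{$G$-diagram} is a functor $D$ from $\I^k$ to orthogonal
spectra, with natural maps $g\colon D(a)\to D(ga)$ for $g\in G$ that
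are unital and associative.  Thus the stabilizer $G_a$ acts on $D(a)$.
The homotopy colimit of $D$ is the orthogonal $G$-spectrum obtained by
realizing
\[
[p]\longmapsto\bigvee_{a^0\to\dots\to a^p}D(a^0).
\]

\begin{lemma}\label{lem:hocolim}
Let $\{D_j\}$ be a directed family of $G$-diagrams mapping compatibly
to a $G$-diagram $D$.  If $\colim_j\pi_*^HD_j(a)\to\pi_*^HD(a)$ is an
isomorphism for all $a$ and all $H\subset G_a$, then
\[
\colim_j\pi_*^H(\hocolim D_j)\longrightarrow\pi_*^H(\hocolim D)
\]
is an isomorphism for all $H\subset G$.  In particular, a map of
$G$-diagrams that is a stable $G_a$-equivalence at each $a$ induces a
stable equivalence of homotopy colimits.
\end{lemma}

\begin{proof}
The $p$-skeleton of $\hocolim D$ is obtained from the previous one by
attaching $D(a^0)\sma\Delta^p_+$ along $D(a^0)\sma\partial\Delta^p_+$
for each chain $\gamma=(a^0\to\dots\to a^p)$ of nonidentity maps.  The
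inclusion is an equivariant $h$-cofibration, and by (B) the group
$\pi_q^H$ of the quotient is naturally
$\bigoplus_\gamma\pi_{q-p}^{H_\gamma}D(a^0)$.  Here $\gamma$ runs over
representatives of the $H$-orbits, and $H_\gamma\subset G_{a^0}$ is
the stabilizer.  Directed colimits are exact, so the five lemma proves
the claim for each skeleton.  Now pass to the union using (B).
\end{proof}

\section{The comparison maps}\label{sec:maps}

The first two terms of~\eqref{eq:main} are instances of one
construction.  For a morphism $a\to b$ of $\I^k$, let $S^{b-a}$ be the
sphere of the orthogonal complement of the induced embedding
$\bR^a\to\bR^b$.

\begin{definition}
A \emph{system} $Y$ consists of orthogonal spectra $Y(a)$ for
$a\in\I^k$, structure maps $Y(a)\sma S^{b-a}\to Y(b)$ for the
morphisms $a\to b$, and maps $g\colon Y(a)\to Y(ga)$ for $g\in G$.
Both kinds of maps are to be unital and associative, and they are to
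commute with each other.  Then $a\mapsto\Omega^aY(a)$ is a
$G$-diagram, where a morphism acts by smashing a loop with $S^{b-a}$
and applying the structure map.  We write $\B Y$ for its homotopy
colimit.
\end{definition}

For an orthogonal spectrum $X$, the structure maps of $X$ and of
$X^{\sma k}$ define systems
\[
P(a)=\Sigma^\infty X[a],\qquad R(a)=\sh^a(X^{\sma k}).
\]
On $R$, the group acts through both $X^{\sma k}$ and the isometries
$\bR^a\to\bR^{ga}$.  By definition $\B P=\tilde X^{\bsma k}$, and
$\B R$ is the middle term of~\eqref{eq:main}.  The maps
$m\colon X[a]\to(X^{\sma k})_{\bR^a}$ are adjoint to maps
$\theta_a\colon P(a)\to R(a)$, which form a map of systems.  We set
$\alpha=\B\theta$, and we let $\beta$ be the inclusion of
$R(0)=X^{\sma k}$ in $\B R$.  Both are natural in $X$.

\begin{proposition}\label{prop:beta}
The map $\beta$ is a stable equivalence for every $X$.
\end{proposition}

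\begin{proof}
The object $0=(0,\ldots,0)$ is initial and fixed by $G$.  The maps
$0\to a$ therefore give a map from the constant $G$-diagram on
$X^{\sma k}$ to $a\mapsto\Omega^aR(a)$, and $\beta$ factors as
\[
X^{\sma k}\longrightarrow X^{\sma k}\sma|\I^k|_+\longrightarrow\B R.
\]
The first map is a $G$-homotopy equivalence, since the nerve of $\I^k$
contracts equivariantly to $0$.  The second is the homotopy colimit of
the maps $X^{\sma k}\to\Omega^a\sh^a(X^{\sma k})$, so it is a stable
equivalence by (A) and Lemma~\ref{lem:hocolim}.
\end{proof}

The inverse to $\alpha$ will translate the indexing category.  Given
$n\geq0$, put $c=(n,\ldots,n)$, and let $a\mapsto c+a$ be the
$G$-equivariant endofunctor of $\I^k$ that adds $n$ new initial
elements to each set.  A \emph{map of degree $n$} from $Y$ to $Y'$ is
a family of maps
\[
f_a\colon Y(a)\sma S^c\longrightarrow Y'(c+a)
\]
commuting with the structure maps and with $G$.  It induces a $G$-map
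$\B f\colon\B Y\to\B Y'$, given on simplices by
\[
(\phi;\ a^0\to\dots\to a^p)\longmapsto
\big(f_{a^0}\circ(\phi\sma S^c);\ c+a^0\to\dots\to c+a^p\big).
\]
This respects composition on either side with maps of systems, and it
takes homotopies of maps of degree $n$ to $G$-homotopies.  The
structure maps of the inclusions $a\to c+a$ form a map
$\iota_Y\colon Y\to Y$ of degree $n$.

\begin{lemma}\label{lem:translate}
The map $\B\iota_Y$ is $G$-homotopic to the identity.
\end{lemma}

\begin{proof}
The inclusions $a\to c+a$ are natural and commute with $G$.  Hence
\[
h_j(\phi;\ a^0\to\dots\to a^p)=
(\phi;\ a^0\to\dots\to a^j\to c+a^j\to\dots\to c+a^p)
\]
defines an equivariant simplicial homotopy.  Its ends are
$d_0h_0=\B\iota_Y$ and $d_{p+1}h_p=\id$.
\end{proof}

\section{Inverting the comparison}\label{sec:alpha}

It remains to study $\alpha$.  We begin with a lemma that involves
neither a group action nor a smash product of spectra.

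\subsection{A factorization up to homotopy}\label{sec:lift}

Let $\epsilon\colon\Sigma^\infty X_n\to\sh^nX$ be the map whose levels
are the structure maps $X_n\sma S^V\to X_{\bR^n\oplus V}$.

\begin{lemma}\label{lem:lift}
If $X$ is a finite cell spectrum, then for some $n$ there is a map
$s\colon X\sma S^n\to\Sigma^\infty X_n$ such that $\epsilon s$ is
homotopic to $\lambda^n\colon X\sma S^n\to\sh^nX$ through maps of
orthogonal spectra.
\end{lemma}

\begin{proof}
For an orthogonal spectrum $K$, the spaces of maps
\[
T(K)_n=\Map(K,\Sigma^\infty X_n),\qquad T'(K)_n=\Map(K,\sh^nX)
\]
form sequential spectra, by means of the maps
$\Sigma^\infty X_n\sma S^1\to\Sigma^\infty X_{n+1}$ and
$\sh^nX\sma S^1\to\sh^{n+1}X$.  Composition with $\epsilon$ gives a
map $T(K)\to T'(K)$.  We claim that it is a $\pi_*$-isomorphism for
every finite cell spectrum $K$.

For $K=F_dS^q$, its $n$th level is
$\Omega^q(X_n\sma S^d)\to\Omega^qX_{\bR^n\oplus\bR^d}$.  It is thus
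$\Omega^q$ of the map $\lambda^d\colon X\sma S^d\to\sh^dX$, and the
claim follows from (A) for the trivial group.  If $K$ is obtained from
$K'$ by attaching a cell $F_dD^q_+$, then $T(F_dS^q)\to T(K)\to T(K')$
is a levelwise fiber sequence, and likewise for $T'$.  The claim
follows by the five lemma and induction on the number of cells.

Now take $K=X$.  We have shown that
\[
\epsilon_*\colon\colim_n\,[X\sma S^n,\Sigma^\infty X_n]
\longrightarrow\colim_n\,[X\sma S^n,\sh^nX]
\]
is bijective, where the brackets denote homotopy classes of point-set
maps.  The maps $\lambda^n$ define an element of the target, and a
preimage represented at a large enough stage is the required $s$.
\end{proof}

\subsection{Finite spectra}\label{sec:inverse}

Taking the smash power of this one homotopy accounts for all subgroups
of $G$ at once.

\begin{theorem}\label{thm:finite}
If $X$ is a finite cell spectrum, then $\alpha$ is a $G$-homotopy
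equivalence.
\end{theorem}

\begin{proof}
Choose $n$ and $s$ as in Lemma~\ref{lem:lift}, and put
$c=(n,\ldots,n)$.  The $k$th smash power of $s$ is a $G$-map
$s^{\sma k}\colon X^{\sma k}\sma S^c\to\Sigma^\infty X[c]$.  Define
$r_a$ to be the composite
\[
R(a)\sma S^c\xrightarrow{\sh^a(s^{\sma k})}
\sh^a\Sigma^\infty X[c]=\Sigma^\infty(X[c]\sma S^a)
\xrightarrow{\ \sigma\ }P(c+a),
\]
where $\sigma$ is the smash product of the structure maps
$X_n\sma S^{a_i}\to X_{n+a_i}$.  Both arrows commute with $G$ and with
the structure maps in $a$: the first because $s^{\sma k}$ is a map of
$G$-spectra, and the second because the structure maps of $X$ are
associative and commute with isometries.  So $r\colon R\to P$ is a map
of degree $n$.  We show that $\B r$ is a $G$-homotopy inverse to
$\alpha$.

Any map of orthogonal spectra $u\colon X\sma S^n\to\sh^nX$ determines
self-maps $u^P$ of $P$ and $u^R$ of $R$ of degree $n$:
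\[
u^P_a=\Sigma^\infty(u_{a_1}\sma\dots\sma u_{a_k}),
\qquad
u^R_a=\sh^a(\mu\circ u^{\sma k}).
\]
Here $u_j\colon X_j\sma S^n\to X_{n+j}$ is the $j$th level of $u$, and
$\mu\colon(\sh^nX)^{\sma k}\to\sh^c(X^{\sma k})$ is the $G$-map
induced by
\[
m\colon X_{\bR^n\oplus V_1}\sma\dots\sma X_{\bR^n\oplus V_k}
\longrightarrow(X^{\sma k})_{\bR^c\oplus V_1\oplus\dots\oplus V_k}.
\]
A homotopy of $u$ induces homotopies of $u^P$ and $u^R$.  We claim
that
\begin{equation}\label{eq:identities}
(\lambda^n)^P=\iota_P,\qquad(\lambda^n)^R=\iota_R,\qquad
(\epsilon s)^P=r\theta,\qquad(\epsilon s)^R=\theta r.
\end{equation}

The first identity is the definition of the structure maps of $P$.
The second holds because $m$ commutes with structure maps, so that
$\mu\circ(\lambda^n)^{\sma k}=\lambda^c$.

For the third, the source is a suspension spectrum, so it is enough to
compare level zero.  By naturality of $m$, the composite of
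$m\sma S^c$ with level $\bR^a$ of $s^{\sma k}$ is
\[
s_{a_1}\sma\dots\sma s_{a_k}\colon
X[a]\sma S^c\longrightarrow X[c]\sma S^a.
\]
Composing with $\sigma=\epsilon_{a_1}\sma\dots\sma\epsilon_{a_k}$
gives $(\epsilon s)^P_a$.

For the fourth, we have $\theta_{c+a}\circ\sigma=\sh^a\theta_c$ and
$\theta_c=\mu\circ\epsilon^{\sma k}$.  These too are equations between
maps out of suspension spectra.  At level zero, the former says that
$m$ commutes with structure maps, and both sides of the latter are
$m$.  Therefore
\[
\theta_{c+a}\circ r_a=\sh^a(\theta_c\circ s^{\sma k})
=\sh^a\big(\mu\circ(\epsilon s)^{\sma k}\big)=(\epsilon s)^R_a,
\]
which proves~\eqref{eq:identities}.

The homotopy $\epsilon s\htp\lambda^n$ now gives $r\theta\htp\iota_P$
and $\theta r\htp\iota_R$.  Applying $\B$ and
Lemma~\ref{lem:translate}, we obtain $G$-homotopies
\[
\B r\circ\alpha\htp\B\iota_P\htp\id,\qquad
\alpha\circ\B r\htp\B\iota_R\htp\id.\qedhere
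\]
\end{proof}

\subsection{Cofibrant spectra}\label{sec:general}

The inverse just constructed depends on the choice of $s$.  This does
no harm in passing to a colimit, because $\alpha$ itself is natural.

\begin{proof}[Proof of Theorem~\ref{Main}]
By Proposition~\ref{prop:beta}, we need only show that $\alpha$ is a
stable equivalence for cofibrant $X$.  Stable equivalences are closed
under retracts, so we may assume that $X$ is a cell spectrum.  Let $K$
range over the directed set of its finite subcomplexes, and write
$P_K$ and $R_K$ for the systems associated to $K$.

Since $F_dA\sma F_{d'}A'\cong F_{d+d'}(A\sma A')$, the underlying
spectrum of $X^{\sma k}$ is a cell spectrum whose cells are the
products of cells of $X$, and $K^{\sma k}$ is a subcomplex.  The
levels of a cell spectrum are cell complexes, and a compact subset of
a cell complex lies in a finite subcomplex.  Thus each compact subset
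of $(X^{\sma k})_V$ lies in the closed subspace $(K^{\sma k})_V$ for
some $K$.  Similarly, each compact subset of $X[a]\sma S^V$ lies in
some $K[a]\sma S^V$.

For $H\subset G_a$, the elements of $\pi_*^H\Omega^aP(a)$ and
$\pi_*^H\Omega^aR(a)$, and the relations between them, are given by
$H$-maps from spheres and cylinders into these spaces.  So these
groups are the colimits over $K$ of the corresponding groups for $P_K$
and $R_K$.  By Lemma~\ref{lem:hocolim}, for each $H\subset G$ the map
$\pi_*^H(\alpha)$ is the colimit of the maps
\[
\pi_*^H\B P_K\longrightarrow\pi_*^H\B R_K.
\]
Each of these is an isomorphism by Theorem~\ref{thm:finite}, and hence
so is $\pi_*^H(\alpha)$.  Taking $G=C_k$ gives the statement about the
norm.
\end{proof}

\end{document}
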